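# Separate equations for the optimal boundaries in reversible investment problems with Markov demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner adjusts a production capacity, at proportional costs, in order to follow a random demand. Federico and Pham characterized the two optimal boundaries of this singular control problem for a one-dimensional diffusion demand and a quadratic cost. We treat general convex costs and general Feller demands, and show that each boundary solves an equation in which the other does not appear. For a stochastically monotone scalar demand, with arbitrary jumps, this becomes one scalar equation per demand level, which we solve for quadratic costs. For diffusions, also with jumps of finite intensity, the boundaries are $C^1$ without exceptional points, and no Hölder exponent for their derivatives holds in general. For Lévy demands we give a necessary and sufficient condition for $C^1$ regularity.

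## 1 Introduction

We consider a planner who can raise or lower a capacity $C$ at proportional costs, and who pays a running cost $g(C_t,D_t)$, where $D$ is an exogenous demand. The optimal policy keeps $C_t$ between two boundaries $\hat c_+(D_t)$ and $\hat c_-(D_t)$. Solving the problem means finding these two functions.

*Irreversible* investment involves a single boundary. The representation theorem of Bank and El Karoui [BEK] gives an equation for it [RS, F], which for Lévy demands reduces to a scalar equation through the Wiener–Hopf factorization [Bo, FS]. A related description of one-sided barriers by reflected Lévy processes is given in [NY].

*Reversible* investment has mostly been studied for diffusions, by solving coupled conditions for the two boundaries [AE, MZ, GT2, A]. On a finite horizon, [DF] obtains coupled integral equations. The recent paper [JKPR] proves continuity and, under further hypotheses, smoothness of the boundaries for a multi-factor geometric Brownian motion. For Lévy processes, [MO] relates optimal two-sided barriers to a Dynkin game, and [AMS] gives a verification theorem for such games in terms of two functions that have to be found.

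Our starting point is the theorem of Federico and Pham [FP, Section 5.2]. They take a scalar diffusion with natural endpoints and a quadratic cost whose derivative $g_c$ is strictly decreasing in the demand. They describe the boundaries in three regions, by a system of two equations in one region and by explicit formulas in the other two. They also show that $\hat c_\pm$ are strictly increasing, and $C^1$ except possibly where the regions meet. We improve this theorem as follows.

1. For a Feller demand in any dimension and a convex cost, with no monotonicity assumption, each boundary is the extremal solution of its own equation. It is the only solution if the cost is strictly convex (Theorem 4.2). The equation is that of [BEK] with a discretionary stopping time added, which extends the running supremum method to the reversible problem.
2. For every stochastically monotone scalar demand, $\hat c_+(d)$ is the root of a single monotone scalar equation (Theorem 5.1). No generator, smooth fit or division into regions is needed. For quadratic costs we obtain the formula (5.5).
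3. For diffusions, with or without jumps of finite intensity, the boundaries are $C^1$ wherever they are finite (Theorems 5.2 and 5.3). In particular the exceptional points of [FP] do not occur. This is sharp in the Hölder scale, already for geometric Brownian motion (Section 5.5).
4. For a Lévy demand, $\hat c_+$ is $C^1$ for all smooth costs if and only if $0$ is regular for $(-\infty,0)$ or the Lévy measure has no negative atom (Theorem 5.4).

Thus differentiability does not hold in the generality of item 2. We do not study it for several factors, or for state-dependent jumps of infinite intensity.

Section 2 sets up the model, and Section 3 recalls the associated Dynkin game. Section 4 gives the optimal control and the general equation. Section 5 deals with monotone demands and ends with an explicit example. Propositions 3.1 and 3.2 and Theorem 4.1 are known in substance; we prove them because we need them under our hypotheses.

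## 2 The singular stochastic control problem

Let $\mathcal O$ be a locally compact separable metric space. Let $D$ be a canonical Markov process in $\mathcal O$, with laws $\mathbb P_d$ and the usual augmented filtration $(\mathcal F_t)$. Write $R_\alpha h(d)=\mathbb E_d\int_0^\infty e^{-\alpha t}h(D_t)\,dt$.

**Assumption 2.1.** $D$ is càdlàg, strong Markov and quasi-left-continuous, with infinite lifetime. Each $R_\alpha$, $\alpha>0$, maps $C_b(\mathcal O)$ into itself.

Fix $\rho,q^+,q^->0$, and set $q=q^++q^-$, $R=R_\rho$ and $\mathcal S=\mathbb R\times\mathcal O$. A control is an adapted càdlàg process $I$ of finite variation, with $I_{0-}=0$ and minimal decomposition $I^+-I^-$. The capacity is $C_t=c+I_t$, and
$$
G(c,d;I)=\mathbb E_d\int_{[0,\infty)}e^{-\rho t}\big(g(C_t,D_t)\,dt+q^+dI_t^++q^-dI_t^-\big),\qquad v(c,d)=\inf_I G(c,d;I).
$$

**Assumption 2.2.** The cost $g\ge0$ is convex and differentiable in $c$, and $g,g_c$ are continuous on $\mathcal S$. For every $c$, the function $\hat V(c,\cdot)=Rg(c,\cdot)$ is finite and continuous.

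**Remark 2.1.**

1. These assumptions hold in the setting of [FP]. A larger filtration is allowed there. This does not change $v$, since the proofs of Propositions 3.1–3.2 and Theorem 4.1 apply in any filtration in which $D$ remains strong Markov and quasi-left-continuous.
2. Call a continuous function $f$ *admissible* if $R|f|$ is finite and continuous. If $f$ is continuous and $|f|\le h$ with $h$ admissible, then $f$ is admissible, because $R|f|$ and $R(h-|f|)$ are both lower semicontinuous. By convexity $|g_c(c,\cdot)|\le g(c+1,\cdot)+g(c-1,\cdot)$, so $g_c(c,\cdot)$ is admissible.
3. The change $(c,q^+,q^-)\to(-c,q^-,q^+)$ exchanges investment and disinvestment. We therefore give most proofs for investment only. In Section 5 this symmetry also sends $D$ to $-D$.

## 3 Preliminary results: the associated Dynkin game

For an admissible $f$ and stopping times $\sigma,\tau$, let
$$
J^f(d;\sigma,\tau)=\mathbb E_d\Big[\int_0^{\sigma\wedge\tau}e^{-\rho t}f(D_t)\,dt+q^-e^{-\rho\sigma}1_{\{\sigma<\tau\}}-q^+e^{-\rho\tau}1_{\{\tau\le\sigma\}}\Big].
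$$
The player choosing $\sigma$ minimizes and the other maximizes. Discounted terms vanish at time $\infty$. When $\mathcal O$ is an interval, $D$ is called *monotone* if $d\mapsto\mathbb E_dh(D_t)$ is nondecreasing for all $t$ and all bounded nondecreasing $h$.

The next two propositions are versions of results in [St, EP] and [KW]. Their proofs are in the Appendix.

**Proposition 3.1.** *The game has a continuous value $w^f:\mathcal O\to[-q^+,q^-]$. Put $M_t=e^{-\rho t}w^f(D_t)+\int_0^te^{-\rho s}f(D_s)\,ds$. For stopping times $S\le T$,*
$$
\begin{aligned}
\mathbb E_d[M_T\mid\mathcal F_S]&\ge M_S\quad\text{if } w^f(D_t)>-q^+\text{ on }[S,T),\\
\mathbb E_d[M_T\mid\mathcal F_S]&\le M_S\quad\text{if } w^f(D_t)<q^-\text{ on }[S,T).
\end{aligned}\tag{3.1}
$$
*Hence the entrance times $\sigma^*$ of $\{w^f=q^-\}$ and $\tau^*$ of $\{w^f=-q^+\}$ satisfy*
$$
J^f(d;\sigma^*,\tau)\le w^f(d)\le J^f(d;\sigma,\tau^*)\quad\text{for all }\sigma,\tau. \tag{3.2}
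$$
*If $D$ is monotone and $f$ is nonincreasing, then $w^f$ is nonincreasing.*

For $f=g_c(c,\cdot)$ we write $w(c,d)$ and $J(c,d;\sigma,\tau)$.

**Proposition 3.2.** *The function $w$ is continuous on $\mathcal S$ and nondecreasing in $c$, and $v_c=w$.*

The investment, disinvestment and continuation regions are $\mathcal A^+=\{w=-q^+\}$, $\mathcal A^-=\{w=q^-\}$ and $\mathcal C=\mathcal S\setminus(\mathcal A^+\cup\mathcal A^-)$. By Proposition 3.2,
$$
\mathcal A^+=\{c\le\hat c_+(d)\},\qquad \mathcal A^-=\{c\ge\hat c_-(d)\},
$$
where $\hat c_+<\hat c_-$ are respectively upper and lower semicontinuous. Since $v\ge0$, we have $\hat c_+<\infty$ and $\hat c_->-\infty$. Let $\mathcal O_\pm$ be the set where $\hat c_\pm$ is finite.

## 4 The structure of the solution

### 4.1 Optimal control

We use the decomposition into capacity levels of [GT1]. Fix $(c,d)$. For $z\in\mathbb R$, let $\xi^z$ start from $\xi^z_{0-}=1_{\{z\le c\}}$. Set it to $1$ when $z\le\hat c_+(D_t)$ and to $0$ when $z\ge\hat c_-(D_t)$, and leave it unchanged otherwise. Then $\xi^z_t$ is nonincreasing in $z$.

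On a bounded time interval $D$ stays in a compact set, so only a bounded set of levels can switch. By uniform continuity of $w$, the demand must move a fixed distance between two switches, so their number is bounded uniformly in $z$. Therefore
$$
C_t^*=c+\int_{\mathbb R}\big(\xi^z_t-1_{\{z\le c\}}\big)\,dz
$$
is càdlàg and of finite variation. It stays in $[\hat c_+(D_t),\hat c_-(D_t)]$ and moves only when this constraint forces it to.

**Theorem 4.1.** *The control $I^*=C^*-c$ is optimal.*

**Proof.** Let $I$ have finite cost. By the coarea formula (see [GT1, Section 2]), for a.e. $z$ the process $1_{\{z\le C_t\}}$ agrees for a.e. $t$ with an adapted càdlàg $\{0,1\}$-valued process $\eta^z$, and $dI^\pm=\int d\eta^{z,\pm}\,dz$, where $\eta^z_{0-}=1_{\{z\le c\}}$. Put
$$
\Psi^z(\eta)=\mathbb E_d\int_{[0,\infty)} e^{-\rho t}\big(g_c(z,D_t)(\eta_t-1_{\{z\le c\}})\,dt+q^+d\eta^+_t+q^-d\eta_t^-\big).
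$$
Since $g$ is convex and nonnegative, the negative part of $g_c(z,D_t)(\eta^z_t-1_{\{z\le c\}})$ has $dz$-integral at most $g(c,D_t)$. The same holds for $\xi^z$. Fubini's theorem thus gives
$$
G(c,d;I)=\hat V(c,d)+\int\Psi^z(\eta^z)\,dz,\qquad G(c,d;I^*)\le\hat V(c,d)+\int\Psi^z(\xi^z)\,dz .
$$

Fix $z$ and write $\delta=\eta^z-\xi^z$. Where $\delta=1$ we have $\xi^z=0$, hence $w(z,D)>-q^+$. Where $\delta=-1$ we have $w(z,D)<q^-$. Let $T_0=0$, and let $T_1<T_2<\dots$ be the positive jump times of $(\eta^z,\xi^z)$. Apply (3.1) on each $[T_k,T_{k+1})$ and sum by parts:
$$
\mathbb E_d\int_0^{T_n}e^{-\rho t}g_c(z,D_t)\delta_t\,dt\ \ge\ \mathbb E_d\sum_{k<n}e^{-\rho T_k}w(z,D_{T_k})\Delta\delta_{T_k}-q\,\mathbb E_de^{-\rho T_n}.
$$
Now $-w\,\Delta\eta^z$ is at most the cost of the jump of $\eta^z$, while $-w\,\Delta\xi^z$ equals the cost of the jump of $\xi^z$. Letting $n\to\infty$ gives $\Psi^z(\xi^z)\le\Psi^z(\eta^z)$. ∎

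### 4.2 An equation for each boundary

For an upper semicontinuous $b:\mathcal O\to[-\infty,\infty)$, set
$$
W^b(c,d)=\inf_\sigma\ \mathbb E_d\Big[\int_0^\sigma e^{-\rho t}g_c\Big(c\vee\sup_{s\le t}b(D_s),D_t\Big)dt+q^-e^{-\rho\sigma}\Big].\tag{4.1}
$$
The expectation is well defined, since the integrand is at least $e^{-\rho t}g_c(c,D_t)$. Consider the condition
$$
W^b\ge-q^+\ \text{ on }\mathcal S,\qquad\text{with equality when }c\le b(d).\tag{4.2}
$$
For real-valued $b$ this is just the equation
$$
\inf_\sigma\ \mathbb E_d\Big[\int_0^\sigma e^{-\rho t}g_c\Big(\sup_{s\le t}b(D_s),D_t\Big)dt+q^-e^{-\rho\sigma}\Big]=-q^+,\qquad d\in\mathcal O .
$$
Imposing $\sigma=\infty$ gives the equation of [BEK, RS] for irreversible investment.

**Theorem 4.2.** *We have $v_c=W^{\hat c_+}$, and $\hat c_+$ is the largest upper semicontinuous solution of (4.2). If $g(\cdot,d)$ is strictly convex for every $d$, it is the only one. The symmetric statements, with running infima, hold for $\hat c_-$.*

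**Proof.** *Step 1: $W^{\hat c_+}=w$.* Fix $(c,d)$ and $\varepsilon>0$. Choose $c=c_0<c_1<\dots\uparrow\infty$ such that
$$
\Delta(y):=\sup_j\big(g_c(c_{j+1},y)-g_c(c_j,y)\big)\quad\text{satisfies}\quad R\Delta(d)\le\varepsilon .
$$
This is possible by dominated convergence: subdivide $[c+n,c+n+1]$ so finely that it contributes at most $\varepsilon2^{-n-1}$.

Let $B_t=c\vee\sup_{s\le t}\hat c_+(D_s)$. Let $\tau_0=0$, and for $j\ge1$ let $\tau_j$ be the entrance time of $\{\hat c_+\ge c_j\}$. Then $\tau_j\uparrow\infty$, and $c_j\le B_t\le c_{j+1}$ on $[\tau_j,\tau_{j+1})$. For a stopping time $\sigma$ put
$$
m_j=\mathbb E_d\big[e^{-\rho\tau_j}w(c_j,D_{\tau_j});\,\tau_j\le\sigma\big],
$$
$$
P_j(z)=\mathbb E_d\Big[\int_{\tau_j\wedge\sigma}^{\tau_{j+1}\wedge\sigma}e^{-\rho t}g_c(z,D_t)\,dt+q^-e^{-\rho\sigma}1_{\{\tau_j\le\sigma<\tau_{j+1}\}}\Big].
$$
Note that $m_0=w(c,d)$ and $m_j\to0$.

Before $\tau_{j+1}$ we have $w(c_{j+1},D)>-q^+$. By (3.1) at level $c_{j+1}$ and the bounds $w(c_j,\cdot)\le w(c_{j+1},\cdot)\le q^-$, we get $m_j-m_{j+1}\le P_j(c_{j+1})$. Sum over $j$, using monotone convergence after subtracting $g_c(c,D_t)$. As $\sigma$ is arbitrary, $w(c,d)\le W^{\hat c_+}(c,d)+\varepsilon$.

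Conversely, let $\underline B_t=c_j$ on $[\tau_j,\tau_{j+1})$, and take
$$
\sigma=\sigma_\varepsilon:=\inf\{t:\ w(\underline B_t,D_t)=q^-\}.
$$
At time $\tau_{j+1}$ we have $w(c_j,D)=w(c_{j+1},D)=-q^+$. So (3.1) at level $c_j$ gives $m_j-m_{j+1}\ge P_j(c_j)$. Summing,
$$
\mathbb E_d\Big[\int_0^{\sigma_\varepsilon}e^{-\rho t}g_c(B_t,D_t)\,dt+q^-e^{-\rho\sigma_\varepsilon}\Big]\le w(c,d)+\varepsilon.\tag{4.3}
$$
Hence $W^{\hat c_+}=w$. In particular $\hat c_+$ solves (4.2).

*Step 2: maximality.* Let $b$ solve (4.2), let $c\le b(d)$, and let $\tau^*$ be as in (3.2) at level $c$. Fix $\sigma$. Before $\tau^*$, bound the first argument of $g_c$ in (4.1) from below by $c$. After $\tau^*$, bound it from below by $c\vee\sup_{\tau^*\le s\le t}b(D_s)$.

Given $\mathcal F_{\tau^*}$, on $\{\tau^*\le\sigma\}$ the time $\sigma-\tau^*$ is a stopping time of the shifted process. By the strong Markov property and $W^b\ge-q^+$, the conditional cost after $\tau^*$ is at least $-q^+e^{-\rho\tau^*}$. So the expectation in (4.1) is at least $J(c,d;\sigma,\tau^*)\ge w(c,d)$. Therefore $-q^+=W^b(c,d)\ge w(c,d)$, that is, $c\le\hat c_+(d)$.

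*Step 3: uniqueness.* Suppose that $b(d)<c<c':=\hat c_+(d)$. By semicontinuity there are $c''>c'$ and an open neighborhood of $d$ on which $b<c$ and $\hat c_+<c''<\hat c_-$. Let $\theta>0$ be its exit time.

The times $\sigma_\varepsilon$ of Step 1, constructed from $(c',d)$, satisfy $\sigma_\varepsilon\ge\theta$, because $\underline B\le c''$ before $\theta$. Use them in (4.1). Since $b\le\hat c_+$, (4.3) gives
$$
W^b(c,d)\le-q^++\varepsilon-\mathbb E_d\int_0^\theta e^{-\rho t}\big(g_c(c',D_t)-g_c(c,D_t)\big)dt .
$$
The last expectation does not depend on $\varepsilon$, and is positive under strict convexity. This contradicts (4.2). ∎

## 5 Monotone demand: characterization and regularity of the boundaries

The following assumption is in force from now on. It also holds in [FP].

**Assumption 5.1.** $\mathcal O=(d_{\min},d_{\max})$ is an interval, $D$ is monotone, and $g_c(c,\cdot)$ is nonincreasing for every $c$.

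By Proposition 3.1, $\hat c_\pm$ are then nondecreasing. Their pseudo-inverses are
$$
\hat d_+(c)=\inf\{d:(c,d)\in\mathcal A^+\},\qquad \hat d_-(c)=\sup\{d:(c,d)\in\mathcal A^-\},
$$
with $\inf\emptyset=d_{\max}$ and $\sup\emptyset=d_{\min}$. Write $\sigma_a=\inf\{t:D_t\le a\}$ and $\tau_y=\inf\{t:D_t\ge y\}$, so that $\sigma_{d_{\min}}=\infty$.

### 5.1 The reflected demand

For $d_{\min}\le a<x<y<d_{\max}$, define a measure $U_a^{x,y}$ by
$$
U_a^{x,y}h=\frac{\mathbb E_x\int_0^{\sigma_a\wedge\tau_y}e^{-\rho t}h(D_t)\,dt}{1-\mathbb E_x[e^{-\rho\tau_y};\,\tau_y<\sigma_a]}.\tag{5.1}
$$
Summing a geometric series shows that this is the discounted occupation measure of the demand started at $x$, reset to $x$ on reaching $[y,d_{\max})$, and killed on reaching $(d_{\min},a]$. Its mass is at most $1/\rho$, with equality for $a=d_{\min}$. Letting $x$ and $y$ merge yields a reflection.

**Lemma 5.1.** *Let $d\in\mathcal O$ and $a\in[d_{\min},d)$. As $y\downarrow d$ with $d<x<y$, the measures $U_a^{x,y}$ converge weakly to a measure $U^+_{a,d}$ on $[a,d]\cap\mathcal O$. Integrals of admissible monotone functions converge as well, to finite limits. Moreover $U^+_{a,d}\le U^+_{d_{\min},d}$, and $U^+_{a,d}((d',d])>0$ for all $d'<d$.*

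**Proof.** Let $\mathcal M$ be the cone of bounded, nonnegative, nondecreasing functions. We first show that
$$
U_a^{x,y}h\le U_a^{x',y'}h\qquad\text{for }h\in\mathcal M,\quad a<x<y\le x'<y'.\tag{5.2}
$$
By the Markov property, $\mathbb E_x[h(D_t)\prod_i1_{\{D_{t_i}\ge a'\}}]$ is nondecreasing in $x$. Let the times $t_i$ become dense in $[0,t]$, and then let $a'\downarrow a$. By quasi-left-continuity, $\{\inf_{s\le t}D_s>a\}=\{\sigma_a>t\}$ a.s. Hence the resolvent $\tilde R_\alpha$ of $D$ killed at $\sigma_a$ preserves $\mathcal M$.

Write $n/(1-p)$ and $n'/(1-p')$ for the two sides of (5.2), as in (5.1), and take $k>n'/(1-p')$. For $\lambda>0$, the contraction principle gives $V\in\mathcal M$ with
$$
V=\tilde R_{\rho+\lambda}\big(h+\lambda(V\wedge k)\big).
$$
Then $V\le k+\|h\|_\infty/\lambda$, and the resolvent identity gives $V=\tilde R_\rho(h-\lambda(V-k)^+)$. By the strong Markov property,
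$$
V(x')\le n'+p'\big(k+\|h\|_\infty/\lambda\big)<k
$$
for large $\lambda$. So $V<k$ below $y$, and
$$
V(x)=n+\mathbb E_x[e^{-\rho\tau_y}V(D_{\tau_y});\,\tau_y<\sigma_a]\ge n+pV(x).
$$
Thus $n/(1-p)\le V(x)<k$, which proves (5.2).

By (5.2), for $h\in\mathcal M$ the quantity $U_a^{x,y}h$ converges to its infimum over $d<x<y$. If $a>d_{\min}$, the measures live in a fixed compact set, and the convergence statements follow.

If $a=d_{\min}$, the mass is constant, so (5.2) is reversed for nonincreasing $h\ge0$. For a fixed $x_0<d$, this gives
$$
U_a^{x,y}h\le U_a^{x_0,d}h\le \mathrm{const}\cdot Rh(x_0).
$$
The choice $h=1_{(d_{\min},z]}$ gives tightness. The choice $h=(f-j)^+$, $j\to\infty$, gives uniform integrability of any admissible nonincreasing $f$.

The domination is inherited from (5.1). Finally, take $h=((\cdot-d')^+)\wedge1$ and $x_0\in(a\vee d',d)$. By (5.2) and right-continuity of paths, $U^+_{a,d}h\ge U_a^{x_0,d}h>0$. ∎

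We regard $U^+_{a,d}$ as the discounted occupation measure of the demand started at $d$, reflected downward at $d$, and killed at $a$. Symmetrically, $U^-_{d,b}$ corresponds to upward reflection at $d$ and killing at $b\in(d,d_{\max}]$. These measures depend only on $\rho$ and the law of $D$.

### 5.2 Characterization of the optimal boundaries

Define
$$
K_+(c,d)=\sup_{a\in[d_{\min},d)}U^+_{a,d}\big(\rho q^--g_c(c,\cdot)\big),\qquad
K_-(c,d)=\sup_{b\in(d,d_{\max}]}U^-_{d,b}\big(\rho q^++g_c(c,\cdot)\big).\tag{5.3}
$$
By the domination in Lemma 5.1, both functions are finite and continuous in $c$. The first is nonincreasing in $c$ and the second is nondecreasing.

**Theorem 5.1.**

1. *We have $\mathcal A^\pm=\{K_\pm\ge q\}$. Thus $\hat c_+(d)$ is the largest root, and $\hat c_-(d)$ the smallest root, of the respective equation*
$$
K_\pm(c,d)=q^++q^-.\tag{5.4}
$$
*The boundary is infinite at $d$ exactly when there is no root. If $g$ is strictly convex in $c$, there is at most one root.*
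2. *At $c=\hat c_+(d)$ the first supremum in (5.3) is attained at $a=\hat d_-(c)$. At $c=\hat c_-(d)$ the second is attained at $b=\hat d_+(c)$.*
3. *In the quadratic case $g_c(c,d)=c-\beta_0(d)$,*
$$
\hat c_+(d)=\rho q^-+\max_{a\in[d_{\min},d)}\frac{U^+_{a,d}\beta_0-q}{U^+_{a,d}1},\qquad
\hat c_-(d)=-\rho q^++\min_{b\in(d,d_{\max}]}\frac{U^-_{d,b}\beta_0+q}{U^-_{d,b}1}.\tag{5.5}
$$
4. *If $g_c$ is strictly decreasing in $d$, then $\hat c_\pm$ is strictly increasing on $\mathcal O_\pm$, and $\hat d_\pm:\mathbb R\to[d_{\min},d_{\max}]$ are continuous.*

**Proof.** Let $f$ be admissible and nonincreasing. Put $h=\rho q^--f$ and $u=q^--w^f$, so that $u$ is nondecreasing with values in $[0,q]$. Let $a^*=\sup\{u=0\}$, or $a^*=d_{\min}$ if this set is empty. We claim:

- (α) if $u(d)=q$, then $a^*<d$ and $U^+_{a^*,d}h\ge q$;
- (β) if $u(d)<q$, then $U^+_{a,d}h\le u(d)$ for every $a<d$.

Take $d<x<y$, put $\theta=\sigma_a\wedge\tau_y$, and write $U_a^{x,y}h=n/(1-p)$ as in (5.1). Observe that
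$$
q^--M_t=e^{-\rho t}u(D_t)+\int_0^te^{-\rho s}h(D_s)\,ds .
$$
In case (α), take $a=a^*$. Then $u(D)>0$ before $\theta$, so (3.1) gives
$$
q=u(x)\le n+\mathbb E_x[e^{-\rho\theta}u(D_\theta)]=n+qp .
$$
In case (β), take $y$ so close to $d$ that $u(y)<q$. Then (3.1) gives
$$
u(x)\ge n+\mathbb E_x[e^{-\rho\theta}u(D_\theta)]\ge n+p\,u(x).
$$
Dividing by $1-p$ and applying Lemma 5.1 proves both claims.

With $f=g_c(c,\cdot)$ we obtain $\mathcal A^+=\{K_+\ge q\}$. Continuity of $K_+(\cdot,d)$ and $\hat c_+<\infty$ give the description by roots, and (α) gives item 2. Under strict convexity, let $c'<c=\hat c_+(d)$. Since $U^+_{a^*,d}\ne0$, we have $K_+(c',d)>q$, so the root is unique.

In the quadratic case, $c\le\hat c_+(d)$ holds if and only if $(\rho q^--c)U^+_{a,d}1+U^+_{a,d}\beta_0\ge q$ for some $a$. This proves item 3.

For item 4, let $c=\hat c_+(d)$ be finite and let $d'>d$. Put $f=g_c(c,\cdot)$ and $\tilde f=f(\cdot\wedge d)$. These functions agree on the support of every $U^+_{a,d}$. By (α) for $f$ and (β) for $\tilde f$, we get $w^{\tilde f}(d)=-q^+$, and hence $w^{\tilde f}(d')=-q^+$. By (α) for $\tilde f$, some $a$ satisfies $U^+_{a,d'}(\rho q^--\tilde f)\ge q$.

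Now $f\le\tilde f$, strictly on $(d,d']$, and this interval has positive $U^+_{a,d'}$-measure. So $K_+(c,d')>q$, and $\hat c_+(d')>c$. Finally, a jump of $\hat d_\pm$ would produce an interval on which $\hat c_\pm$ is finite and constant. ∎

Regularity will follow from an envelope argument of Danskin's type [Da]. Write
$$
k(c,d,s)=U^+_{a,d}\big(\rho q^--g_c(c,\cdot)\big),
$$
where the parameter is either $s=a\in[d_{\min},d)$ or, when $\mathcal O=\mathbb R$, $s=d-a\in(0,\infty]$. For $d\in\mathcal O_+$, let $s(d)$ be the parameter of the maximizer $a=\hat d_-(\hat c_+(d))$.

**Lemma 5.2.** *Let $g_c$ be strictly decreasing in $d$. Suppose that each $k(\cdot,\cdot,s)$ is $C^1$, with $k_c<0$. Then $\mathcal O_+$ is open, and $\hat c_+$ and $s(\cdot)$ are continuous on it. If moreover $k_c,k_d$ are continuous in $(c,d,s)$, then $\hat c_+\in C^1(\mathcal O_+)$ and*
$$
\hat c_+'(d)=-\frac{k_d}{k_c}\big(\hat c_+(d),d,s(d)\big).
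$$

**Proof.** Fix $d\in\mathcal O_+$ and $s=s(d)$. The implicit function theorem gives a $C^1$ function $\gamma$ near $d$ with $\gamma(d)=\hat c_+(d)$ and $k(\gamma(\cdot),\cdot,s)=q$. By Theorem 5.1, $\gamma\le\hat c_+$. So $\hat c_+$ is finite near $d$ and lower semicontinuous at $d$, hence continuous. Continuity of $s(\cdot)$ follows from Theorem 5.1(4).

Put $P=(\hat c_+(d),d)$, $P'=(\hat c_+(d'),d')$ and $s'=s(d')$. By Theorem 5.1,
$$
k(P',s)-k(P,s)\le0\le k(P',s')-k(P,s').
$$
By the mean value theorem, the difference quotient of $\hat c_+$ lies between two values of $-k_d/k_c$. These are taken at points of the segment $[P,P']$, with parameters $s$ and $s'$. Let $d'\to d$. ∎

### 5.3 Diffusions, with or without jumps

First let $D$ be a diffusion with continuous drift $\mu$ and continuous volatility $\varsigma>0$, which does not reach the endpoints of $\mathcal O$. Let $S'$ and $m'=2/(\varsigma^2S')$ be its scale and speed densities. Let $\psi,\varphi$ be the increasing and decreasing fundamental solutions of $\frac12\varsigma^2h''+\mu h'=\rho h$; see [BS, Ch. II]. Put
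$$
\psi_a=\psi-\frac{\psi(a)}{\varphi(a)}\varphi,\qquad \psi_{d_{\min}}=\psi .
$$
Since $\varphi(d_{\min}+)=\infty$, this family is continuous in $a\in[d_{\min},d_{\max})$.

By the formula for the Green function of an interval, the numerator and denominator of (5.1) are
$$
\psi_a(x)\int_x^y\frac{S'(z)}{\psi_a(z)^2}\Big(\int_a^z\psi_a\,h\,m'\Big)dz\qquad\text{and}\qquad\psi_a(x)\int_x^y\frac{\psi_a'(z)}{\psi_a(z)^2}\,dz .
$$
Therefore
$$
U^+_{a,d}h=\frac{S'(d)}{\psi_a'(d)}\int_a^d\psi_a(y)h(y)m'(y)\,dy.\tag{5.6}
$$

**Theorem 5.2.** *Let $g_c$ be strictly decreasing in $d$. Suppose that $c\mapsto g_c(c,\cdot)$ is $C^1$ with values in $L^1((\psi\wedge\varphi)m'\,dy)$, and that its derivative $g_{cc}(c,\cdot)$ is positive a.e. Then $\mathcal O_\pm$ is open and $\hat c_\pm\in C^1(\mathcal O_\pm)$. With $c=\hat c_+(d)$ and $a=\hat d_-(c)$,*
$$
\hat c_+'(d)=-\frac{\psi_a(d)\,m'(d)\,\big(g_c(c,d)+\rho q^+\big)}{\int_a^d\psi_a(y)\,g_{cc}(c,y)\,m'(y)\,dy}.
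$$

The hypotheses cover the quadratic costs in the theorem of [FP]. They also cover every cost $|c-d|^\alpha$, $\alpha>1$, that satisfies Assumption 2.2.

**Proof.** Take $s=a$. From (5.6) and $(\psi_a'/S')'=\rho\psi_am'$,
$$
k_c=-U^+_{a,d}\,g_{cc}(c,\cdot)<0,\qquad k_d=\frac{S'\psi_am'}{\psi_a'}(d)\,\big(\rho q^--g_c(c,d)-\rho k\big).
$$
We have $0\le\psi_a1_{(a,d)}\le\mathrm{const}\cdot(\psi\wedge\varphi)$, locally uniformly in $d$. So both derivatives are continuous in $(c,d,a)$, including at $a=d_{\min}$. Apply Lemma 5.2, with $k=q$ on the boundary. ∎

**Remark 5.1.** The three regions of [FP] are recovered as follows. Let $c=\hat c_+(d)$. For $h\in\{\psi,\varphi\}$ put
$$
P_h(a)=\int_a^d\big(\rho q^--g_c(c,\cdot)\big)h\,m'-q\,\frac{h'(d)}{S'(d)}.
$$
By Theorem 5.1, the function $P_\psi-(\psi/\varphi)P_\varphi$ is nonpositive and vanishes at $a=\hat d_-(c)$. Its derivative is $-(\psi/\varphi)'P_\varphi$. If $a>d_{\min}$, it follows that $P_\psi(a)=P_\varphi(a)=0$, that is,
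$$
\int_a^dh\,g_c(c,\cdot)\,m'+q^-\frac{h'(a)}{S'(a)}+q^+\frac{h'(d)}{S'(d)}=0,\qquad h=\psi,\varphi .
$$
This is the system of [A, FP], here for any convex cost. If $a=d_{\min}$, then (5.5) becomes $\hat c_+(d)=\rho(U^+_{d_{\min},d}\beta_0-q^+)$, which is the explicit branch of [FP]. The remaining region is symmetric.

We now add jumps. Let $D$ follow the above diffusion between its jump times, which do not accumulate, and let it jump from $x$ into $dy$ at rate $N(x,dy)$. Here $x\mapsto N(x,\cdot)$ is a weakly continuous family of finite measures on $\mathcal O$. Assumptions 2.1 and 5.1 remain in force. An example is an Ornstein–Uhlenbeck demand with compound Poisson spikes.

**Theorem 5.3.**

1. *Second-order smooth fit holds for every cost: $v_{cd}$ exists and is continuous on $\mathcal S$.*
2. *Suppose that $g_c$ is strictly decreasing in $d$, and that $g_{cc}$ is continuous, positive, and bounded when $c$ stays bounded. Then $\mathcal O_\pm$ is open and $\hat c_\pm\in C^1(\mathcal O_\pm)$.*

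**Proof.** 1. Put $u=w+q^+$, $r(x)=\rho+N(x,\mathcal O)$, and
$$
F(c,x)=g_c(c,x)+\rho q^++\int u(c,y)N(x,dy).
$$
The function $F$ is continuous. On a compact interval, let $h$ solve
$$
(h'/S')'=m'\,\big(rh-F(c,\cdot)\big)\tag{5.7}
$$
with the boundary values of $u(c,\cdot)$. Apply (3.1) up to the first jump or the exit time of the interval. This gives $u(c,\cdot)=h$ if the interval lies in the $c$-section of $\mathcal C$, and $u(c,\cdot)\ge h$ if it avoids that of $\mathcal A^-$. In particular, $u(c,\cdot)$ solves (5.7) on $(\hat d_-(c),\hat d_+(c))$, and it is $C^2$ up to those endpoints which belong to $\mathcal O$.

If $b=\hat d_+(c)\in\mathcal O$, use the interval $[b-\varepsilon,b+\varepsilon]$:
$$
0=u(c,b)\ge h(b)=\big(\tfrac12+o(1)\big)u(c,b-\varepsilon)+O(\varepsilon^2).
$$
Since $u\ge0$, we get $u_d(c,b-)=0$. The other endpoint is symmetric. Thus $u(c,\cdot)\in C^1$, and $u_d/S'$ is locally Lipschitz in $d$, locally uniformly in $c$. As $u$ is continuous, the Arzelà–Ascoli theorem shows that $u_d=v_{cd}$ is jointly continuous.

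2. Write $\sigma(c)=\sigma_{\hat d_-(c)}$ and $\tau(c)=\tau_{\hat d_+(c)}$. By (3.2), $u(c',x)-u(c,x)$ lies between the two values of
$$
\mathbb E_x\int_0^\theta e^{-\rho t}\big(g_c(c',D_t)-g_c(c,D_t)\big)dt
$$
for $\theta=\sigma(c')\wedge\tau(c)$ and $\theta=\sigma(c)\wedge\tau(c')$. The maps $\hat d_\pm$ are continuous. The passage times of $D$ are a.s. continuous at each fixed level, by quasi-left-continuity on one side and $\varsigma>0$ on the other. Hence
$$
u_c(c,x)=\mathbb E_x\int_0^{\sigma(c)\wedge\tau(c)}e^{-\rho t}g_{cc}(c,D_t)\,dt\ge0 .
$$
This derivative is continuous in $c$ and bounded for bounded $c$. So $F_c$ exists, and is positive, continuous in $c$ and locally bounded.

Let $c_0=\hat c_+(d_0)$ be finite. Then $d_0=\hat d_+(c_0)$ by Theorem 5.1(4). Fix $x_0\in(\hat d_-(c_0),d_0)$. Let $\chi$ solve $(\chi'/S')'=rm'\chi$ with $\chi(x_0)=0$ and $\chi'(x_0)=S'(x_0)$, and put
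$$
\Phi(c,d)=u(c,x_0)+\int_{x_0}^d\chi(y)F(c,y)m'(y)\,dy .
$$
Then $\Phi$ is $C^1$, and $\Phi_c>0$ for $d>x_0$. Green's identity, (5.7) and smooth fit give $\Phi(c,\hat d_+(c))=0$ for $c$ near $c_0$.

By the implicit function theorem, $c=\gamma(\hat d_+(c))$ near $c_0$ for a $C^1$ function $\gamma$. So the continuous map $\hat d_+$ is strictly increasing near $c_0$, and its inverse $\hat c_+$ equals $\gamma$ near $d_0$. ∎

### 5.4 Lévy demand

Let $D=d+X$, where $X$ is an arbitrary Lévy process with Lévy measure $\Pi$. Bars denote running suprema, and $\underline X$ is the running infimum. Let $Z=\overline X-X$ be the drawdown, let $T_l=\inf\{t:Z_t>l\}$, and let $\mathsf e$ be an independent exponential time of rate $\rho$.

Let $Y$ be the reset process described after (5.1). At each reset time $X$ is at its running maximum, and until the next reset it gains less than $y-x$. Hence
$$
x-Z_t\le Y_t\le y-Z_t.\tag{5.8}
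$$
For $d<x<y$ and $l=d-a$, the killing time of $Y$ therefore lies between $T_l$ and $T_{y-a}$. Letting $y\downarrow d$,
$$
U^+_{d-l,d}h=\mathbb E\int_0^{T_l}e^{-\rho t}h(d-Z_t)\,dt=\frac1\rho\,\mathbb E\big[h(d-Z_{\mathsf e});\ \overline Z_{\mathsf e}\le l\big].\tag{5.9}
$$
Thus (5.4) and (5.5) involve only the joint law of the drawdown and the maximal drawdown at time $\mathsf e$.

Call a cost *smooth* if $g_c\in C^1$, $g_{cc}>0$, $g_{cd}<0$, and $\mathbb E\sup_{(c,d)\in Q}|\nabla g_c(c,d-Z_{\mathsf e})|<\infty$ for every compact $Q$.

**Theorem 5.4.** *The following are equivalent.*

- (a) *For every smooth cost, $\hat c_+\in C^1(\mathcal O_+)$.*
- (b) *$\overline Z_{\mathsf e}$ has no atom in $(0,\infty)$.*
- (c) *$0$ is regular for $(-\infty,0)$, or $\Pi$ has no atom in $(-\infty,0)$.*

*The criterion for $\hat c_-$ is obtained by replacing $X$ with $-X$.*

**Proof.** By quasi-left-continuity, $T_{l-}:=\lim_{l'\uparrow l}T_{l'}$ equals $\inf\{t:Z_t\ge l\}$ a.s. The variable $\overline Z_{\mathsf e}$ has an atom at $l>0$ if and only if $\mathbb P(T_{l-}<T_l)>0$.

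*(b) ⇒ (a).* Take $s=l$ in Lemma 5.2. By (5.9), $k(\cdot,\cdot,l)$ is $C^1$ with $k_c<0$. Under (b), its gradient is continuous in $(c,d,l)$ by dominated convergence.

*(c) ⇒ (b).* In the regular case, the strong Markov property at $T_{l-}$ gives $T_l=T_{l-}$ a.s.

Suppose now that $0$ is irregular and that $\Pi$ has no negative atom. We first show that $\underline X_r$ has no negative atom, for any $r>0$. There are two cases.

- If $X$ is not a compound Poisson process with drift, then $X_s$ has no atoms for $s>0$ [Sa, Theorem 27.4]. On $\{\underline X_r=-l\}$ we have $-l=X_s+\inf_{[s,r]}(X-X_s)$ for all small rational $s>0$. Each such equality has probability zero, by independence.
- Otherwise the drift $\gamma$ is nonnegative, by irregularity. A negative value of $\underline X_r$ then equals $\gamma\theta_n+S_n$ for some $n$, where $\theta_n$ is the $n$-th jump time and $S_n$ is the sum of the first $n$ jumps. The variable $S_n$ is independent of $\theta_n$ and has no negative atom.

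Next fix $t,l>0$, and consider a maximizing sequence in $\overline Z_t=\sup_{s\le s'\le t}(X_s-X_{s'})$. On $\{\overline Z_t=l\}$, either $X$ has a jump of size $-l$, or there is a rational $r\in(0,t)$ with
$$
l=Z_r+\Big(X_r-\inf_{[r,t]}X\Big).
$$
The first event is null. In the second, the summands are independent, with the laws of $-\underline X_r$ and $-\underline X_{t-r}$. Their sum has no positive atom, and (b) follows.

*(b) ⇒ (c).* Suppose that $0$ is irregular and $\Pi(\{-l\})>0$. Then $\mathbb P(Z_t=0)=\mathbb P(\underline X_t=0)\to1$ as $t\to0$, so
$$
\Pi(\{-l\})\,\mathbb E\int_0^{T_{l-}}1_{\{Z_t=0\}}\,dt>0 .
$$
By the compensation formula, with positive probability $Z$ jumps from $0$ to $l$ at time $T_{l-}$. By irregularity it then stays at most $l$ for a positive time. So $\overline Z_{\mathsf e}$ has an atom at $l$.

*(a) ⇒ (b).* Suppose that there is an atom at $l>0$. We construct a smooth cost whose boundary has a kink.

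*Step 1: a section of width $l$.* Take $g=\frac\kappa2(c-\tanh d)^2$. By (5.5) and Lemma 5.2, $\hat c_+$ is finite and $L(d)=d-\hat d_-(\hat c_+(d))\in(0,\infty]$ is continuous.

Suppose that $L(0)\ge l$, and put $c=\hat c_+(0)$. Then $\{c\}\times(-l,0)\subset\mathcal C$. On one of the intervals $(-l,-2l/3)$ and $(-l/3,0)$, the function $g_c(c,\cdot)$ has constant sign and modulus at least $\kappa\eta$, where $\eta>0$ depends only on $l$. Apply (3.1) from the midpoint of that interval up to its exit time $\theta$. This gives $\kappa\eta\,\mathbb E\int_0^\theta e^{-\rho t}dt\le2q$, which fails for large $\kappa$. Fix such a $\kappa$, so that $L(0)<l$.

By Theorem 5.1(1), $g_c\le-\rho q^+$ on $\mathcal A^+$ and $g_c\ge\rho q^-$ on $\mathcal A^-$. So $L(d)<\infty$ forces $\kappa(1+\tanh d)\ge\rho q$, and $L(d)=\infty$ for very negative $d$. Hence $L(d_0)=l$ for some $d_0$. Put $c_0=\hat c_+(d_0)$, $f=g_c(c_0,\cdot)$ and $h=\rho q^--f$.

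*Step 2: two maximizers.* Let $U^1=U^+_{d_0-l,d_0}$, and let $U^0=\lim_{l'\uparrow l}U^+_{d_0-l',d_0}$, which is (5.9) with $T_{l-}$ in place of $T_l$. Because of the atom, $U^0\ne U^1$. By Theorem 5.1, $U^0h\le q=U^1h$.

For the reverse inequality, put $u=q^--w(c_0,\cdot)$, and let $Y$ be the reset process, without killing, for $x<y\le d_0$. The process
$$
e^{-\rho t}u(Y_t)+\int_0^te^{-\rho s}h(Y_s)\,ds
$$
is a supermartingale. Indeed, (3.1) applies between resets, and each reset lowers $u(Y)$. Compare its expectations at $T_{l-}$ and $T_l$, and let $x,y\uparrow d_0$ using (5.8). Since $u(d_0-Z)=0$ at both times, we get $U^0h\ge U^1h$. Thus $U^0h=U^1h=q$.

*Step 3: two slopes.* Let $\tilde g=g+\chi(d)(1-\cos(c-c_0))$, where $\chi$ is a small positive multiple of a nonnegative test function. This cost is smooth, and $\tilde g_c(c_0,\cdot)=f$. So its investment boundary still passes through $(c_0,d_0)$. For $i=0,1$, the equation
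$$
U^i\big(\rho q^--\tilde g_c(c,\cdot+d-d_0)\big)=q
$$
defines a $C^1$ curve through this point. By Theorem 5.1 the curve lies below the boundary, and its slope at $d_0$ is $-U^if'/U^i(\kappa+\chi)$.

If (a) held, the two slopes would agree for $\chi=0$ and for every such $\chi$. Then $U^0$ would be a multiple of $U^1$, and $U^0h=U^1h=q$ would force $U^0=U^1$. This is a contradiction. ∎

### 5.5 Geometric Brownian motion

We end with the example of [FP], now with a finite cost of disinvestment. Let $dD_t=\mu D_t\,dt+\varsigma D_t\,dW_t$ and $g=\frac12(c-d)^2$, with $\rho>(2\mu+\varsigma^2)^+$. Then $\psi=d^{\,p}$ and $\varphi=d^{-n}$, where $p>2$ and $-n<0$ are the roots of $\frac12\varsigma^2x(x-1)+\mu x=\rho$. With $a=rd$, formulas (5.5) and (5.6) give
$$
\hat c_+(d)=\rho q^-+\max_{0\le r<1}\frac{pn\,d\Big[\dfrac{1-r^{n+1}}{n+1}-\dfrac{r^{n+1}-r^{p+n}}{p-1}\Big]-\rho q\,(p+nr^{p+n})}{p-(p+n)r^n+nr^{p+n}} .
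$$

Put $\varepsilon=\frac n{n+1}d-\rho q$. The choice $r=0$ gives $\rho q^-+\varepsilon$, which is the irreversible boundary. For $c\le\rho q^-$ we have $g_c(c,\cdot)<\rho q^-$, so $\hat d_-(c)=0$. Hence $\hat c_+(d)=\rho q^-+\varepsilon$ when $\varepsilon\le0$.

For $\varepsilon>0$ and small $r$, the fraction exceeds $\varepsilon$ by
$$
\frac{(p+n)\,\varepsilon\,r^n+O(r^{n+1})}{p+O(r^n)} .
$$
Taking $r=\delta\varepsilon$ with $\delta$ small and fixed, we find $\hat c_+(d)\ge\rho q^-+\varepsilon+\delta'\varepsilon^{1+n}$ for some $\delta'>0$ and all small $\varepsilon>0$.

By Theorem 5.2, $\hat c_+$ is $C^1$ at the junction $\varepsilon=0$. The last inequality shows that its derivative is not $\alpha$-Hölder there for any $\alpha>n$. Since $n\to0$ as $\mu\to-\infty$, the class $C^1$ in Theorems 5.2 and 5.3 cannot be replaced by any class $C^{1,\alpha}$.

## Appendix

**Proof of Proposition 3.1.** We use penalization. Let $\pi$ be the projection onto $[-q^+,q^-]$, let $f_n$ be $f$ truncated at $\pm n$, and let $\lambda=n^2$. The contraction principle gives $u_n\in C_b(\mathcal O)$ with
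$$
u_n=R_{\rho+\lambda}\big(f_n+\lambda\pi(u_n)\big).
$$
This function takes values in $[-q^+-1/n,\ q^-+1/n]$. In the monotone case it is nonincreasing, since the iteration preserves this property.

By the resolvent identity, $u_n=R(f_n+\lambda(\pi(u_n)-u_n))$. Hence
$$
M^n_t=e^{-\rho t}u_n(D_t)+\int_0^te^{-\rho s}f_n(D_s)\,ds
$$
is the sum of a bounded martingale and $\lambda\int_0^te^{-\rho s}(u_n-\pi(u_n))(D_s)\,ds$. It is thus a submartingale while $u_n(D)>-q^+$, and a supermartingale while $u_n(D)<q^-$.

Use the entrance times of $\{u_n\le-q^+\}$ and $\{u_n\ge q^-\}$ as strategies. They show that the upper and lower values of the game are within $1/n+R|f-f_n|$ of $u_n$. By Dini's theorem this error tends to zero locally uniformly. So the value $w^f$ exists and is the locally uniform limit of $u_n$.

Let $w^f(D)>-q^+$ on $[S,T)$, and let $G_k$ be relatively compact open sets increasing to $\mathcal O$. Put
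$$
T_k=T\wedge\inf\{t\ge S:\ w^f(D_t)\le-q^++1/k\ \text{ or }\ D_t\notin G_k\}.
$$
For large $n$ we have $u_n(D)>-q^+$ on $[S,T_k)$. Letting $n\to\infty$ gives $\mathbb E_d[M_{T_k}\mid\mathcal F_S]\ge M_S$.

Let $T'=\lim T_k$. On $\{T'<T\}$, quasi-left-continuity would give $w^f(D_{T'})=-q^+$, so $T'=T$ a.s. Then $M_{T_k}\to M_T$ a.s., with domination. This proves the first inequality in (3.1), and the second is symmetric. Applying them on $[0,\sigma\wedge\tau^*)$ and $[0,\sigma^*\wedge\tau)$ gives (3.2). ∎

**Proof of Proposition 3.2.** For $c<c'$,
$$
0\le w(c',d)-w(c,d)\le R\big(g_c(c',\cdot)-g_c(c,\cdot)\big)(d).
$$
So $w$ is separately continuous and monotone in $c$, hence jointly continuous.

Let $I$ have finite cost from $(c,d)$, and let $\delta>0$. Let $\sigma$ be the time $\sigma^*$ at level $c+\delta$, and put $\tau_z=\inf\{t:I_t^+\ge z\}$. Starting from $c+\delta$, use the capacity
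$$
C'_t=C_t+(\delta-I_t^+)^+1_{\{t<\sigma\}}=C_t+\int_0^\delta1_{\{t<\sigma\wedge\tau_z\}}\,dz .
$$
For each $z\in(0,\delta)$, this policy skips an investment $dz$ at time $\tau_z$ if $\tau_z\le\sigma$. Otherwise it adds a disinvestment $dz$ at time $\sigma$. Whenever $C'_t>C_t$ we have $C_t'\le c+\delta$, so convexity gives
$$
g(C'_t,D_t)-g(C_t,D_t)\le g_c(c+\delta,D_t)(C_t'-C_t).
$$
By (3.2),
$$
v(c+\delta,d)-G(c,d;I)\le\int_0^\delta J(c+\delta,d;\sigma,\tau_z)\,dz\le\delta\,w(c+\delta,d).
$$
Optimizing over $I$ and using the symmetry of Remark 2.1, we obtain
$$
\delta\,w(c,d)\le v(c+\delta,d)-v(c,d)\le\delta\,w(c+\delta,d).
$$
Since $w$ is continuous, $v_c=w$. ∎

## References

[A] L. H. R. Alvarez, Optimal capital accumulation under price uncertainty and costly reversibility, *J. Econom. Dynam. Control* 35 (2011).

[AE] A. B. Abel, J. C. Eberly, Optimal investment with costly reversibility, *Rev. Econom. Stud.* 63 (1996).

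[AMS] L. Aspirot, E. Mordecki, A. Sosa, Dynkin games for Lévy processes, arXiv:2410.23509.

[BEK] P. Bank, N. El Karoui, A stochastic representation theorem with applications to optimization and obstacle problems, *Ann. Probab.* 32 (2004).

[Bo] S. Boyarchenko, Irreversible decisions and record-setting news principles, *Amer. Econom. Rev.* 94 (2004).

[BS] A. N. Borodin, P. Salminen, *Handbook of Brownian Motion: Facts and Formulae*, 2nd ed., Birkhäuser, 2002.

[Da] J. M. Danskin, The theory of max-min, with applications, *SIAM J. Appl. Math.* 14 (1966).

[DF] T. De Angelis, G. Ferrari, A stochastic partially reversible investment problem on a finite time-horizon: free-boundary analysis, *Stochastic Process. Appl.* 124 (2014).

[EP] E. Ekström, G. Peskir, Optimal stopping games for Markov processes, *SIAM J. Control Optim.* 47 (2008).

[F] G. Ferrari, On an integral equation for the free-boundary of stochastic, irreversible investment problems, *Ann. Appl. Probab.* 25 (2015).

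[FP] S. Federico, H. Pham, Characterization of the optimal boundaries in reversible investment problems, *SIAM J. Control Optim.* 52 (2014); arXiv:1203.0895.

[FS] G. Ferrari, P. Salminen, Irreversible investment under Lévy uncertainty: an equation for the optimal boundary, *Adv. in Appl. Probab.* 48 (2016).

[GT1] X. Guo, P. Tomecek, Connections between singular control and optimal switching, *SIAM J. Control Optim.* 47 (2008).

[GT2] X. Guo, P. Tomecek, A class of singular control problems and the smooth fit principle, *SIAM J. Control Optim.* 47 (2009).

[JKPR] J. Jeon, T. Kim, J. Park, A. M. Reppen, Finite-horizon reversible investment under multi-factor dynamics, arXiv:2609.36405.

[KW] I. Karatzas, H. Wang, Connections between bounded-variation control and Dynkin games, in *Optimal Control and Partial Differential Equations*, IOS Press, 2001.

[MO] E. Mordecki, F. Oliú, Two sided long-time optimization singular control problems for Lévy processes and Dynkin's games, arXiv:2403.05731.

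[MZ] A. Merhi, M. Zervos, A model for reversible investment capacity expansion, *SIAM J. Control Optim.* 46 (2007).

[NY] K. Noba, K. Yamazaki, On singular control for Lévy processes, *Math. Oper. Res.* 48 (2023).

[RS] F. Riedel, X. Su, On irreversible investment, *Finance Stoch.* 15 (2011).

[Sa] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.

[St] Ł. Stettner, Zero-sum Markov games with stopping and impulsive strategies, *Appl. Math. Optim.* 9 (1982).
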